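\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Pb}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Random Elements of Renner Monoids]{The Length, the Rank and the Cycles of a Random Element of a Renner Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a uniformly chosen element of the Renner monoid of an irreducible representation of a simple algebraic group of large rank. Diaconis and Lindroth treated the rook monoid and asked about the other Renner monoids. We show that the length function is asymptotically normal, uniformly in the representation. We show that the probability of being nilpotent is asymptotically $0$, $1/2$, $3/4$ or $1$, and we determine which value occurs. For all fundamental representations we find the limit law of the rank, which is not always Gaussian. For the symplectic and orthogonal monoids we also describe the paths and the cycles.
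\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Limit theorems for random permutations are a classical part of probability theory (see for example \cite{ABT}). The numbers of short cycles are asymptotically independent Poisson variables. The number of inversions is asymptotically normal, and Kahle and Stump \cite{KS} studied the corresponding statement for finite Coxeter groups. If a reductive group is replaced by a reductive monoid, then the role of the Weyl group in the Bruhat decomposition passes to a finite inverse monoid, the \emph{Renner monoid} \cite{Re}. For the monoid of all $n\times n$ matrices this is the rook monoid of partial permutations \cite{So}.

In \cite{DL}, Diaconis and Lindroth describe a uniformly chosen element of the rook monoid. Its rank is asymptotically normal with mean $n-\sqrt n$ and variance $\sqrt n/2$. Its length $\ell$, in the sense of Solomon, satisfies $(\ell-n^2/4)/n^{3/2}\dto\mathcal N(1/2,1/36)$. It has about $\frac12\log n$ cycles and about $\sqrt n$ paths. They pose the open problem of extending this analysis to other Renner monoids \cite[Section~2.2]{DL}. The orders of these monoids are known \cite{LLC}, but we are not aware of any limit theorem beyond the rook monoid.

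In this paper we consider the Renner monoids of all irreducible representations of simple groups. Since the rank tends to infinity, only the classical types matter. The monoids have the following elementary description (see \cite{PR}, \cite{Re}).

\begin{definition}
Let $W$ be the Weyl group of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, acting on $\R^n$. Let $\lambda$ be a dominant weight which is not fixed by $W$. The Renner monoid $R(\lambda)$ consists of the restrictions $w|_F$, where $w\in W$ and $F$ is a face, possibly empty, of the convex hull of $W\lambda$. The product is composition of partial maps. The rank of $w|_F$ is $\dim F+1$.
\end{definition}

The length function $\ell$ on $R(\lambda)$ is recalled in Section~\ref{sec:renner}. Throughout, $\sigma$ is a uniformly chosen element of $R(\lambda)$.

The choice $\lambda=(1,0,\dots,0)$ gives the rook monoid in type $A$. In the other types it gives the \emph{symplectic} and \emph{orthogonal} Renner monoids. Their non-units are bijections between subsets of $\{\pm1,\dots,\pm n\}$ that contain no pair $\{i,-i\}$, and the rank is the size of the domain. We first state our results in this case.

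\begin{proposition}\label{prop:rank}
In the symplectic and orthogonal Renner monoids, as $n\to\infty$,
\[
\frac{\rk\sigma-(n-\frac12\sqrt n)}{\frac12n^{1/4}}\dto\mathcal N(0,1)
\quad\text{and}\quad
\frac{\ell(\sigma)-\frac34n^2}{n^{3/2}}\dto\mathcal N\Bigl(\frac14,\frac7{36}\Bigr).
\]
The convergence is joint and the limits are independent.
\end{proposition}

The directed graph with edges $i\to\sigma(i)$ is a disjoint union of paths and cycles. Here the behavior is very different from that of the rook monoid.

\begin{proposition}\label{prop:cycles}
In the symplectic and orthogonal Renner monoids the following holds as $n\to\infty$.
\begin{enumerate}
\item The sequence of the numbers of $j$-cycles of $\sigma$, $j\ge1$, converges in total variation to a sequence of independent Poisson variables with means $1/(j2^j)$.
\item The number $Q_n$ of paths with at least one edge satisfies $(2Q_n-n)/\sqrt n\dto\mathcal N(0,1)$.
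\item The number $L_n$ of edges of the longest path satisfies
\[
\sup_{m\ge1}\bigl|\Pb{L_n<m}-\exp(-n2^{-m})\bigr|\to0,
\]
where $m$ runs through the integers.
\end{enumerate}
\end{proposition}

Our main results concern general $\lambda$, and we postpone their statements to Section~\ref{sec:results}. Theorem~\ref{thm:length} is a central limit theorem for the length which holds for every sequence of weights. Theorem~\ref{thm:nil} gives the probability that $\sigma$ is nilpotent, that is, has no cycle on the vertices of the polytope, again for every sequence of weights. For the rank there is no universal central limit theorem: Theorem~\ref{thm:rank} finds its limit law for all fundamental weights, and this law can be non-Gaussian. We do not determine the law of the rank for the other weights, and we do not consider reducible representations.

For fundamental weights we replace the dependent quantities by independent ones. A general $R(\lambda)$ can have exponentially many $(W\times W)$-orbits, and we use a Peierls-type argument instead. It shows that the orbit of $\sigma$ nearly solves a convex minimization problem. The mean length on an orbit turns out to be nearly stationary at such approximate solutions.

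Section~\ref{sec:prelim} collects the background and encodes the orbits by diagrams. In Section~\ref{sec:class} we prove a central limit theorem on a single orbit and describe the typical orbit. Section~\ref{sec:results} contains the main theorems and the proofs of the two propositions above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Renner monoids and the length function}\label{sec:renner}

Types $B$ and $C$ have the same Weyl group, and we refer to both as type $B$. Let $S$ be the set of simple reflections. For $i<n$, the reflection $s_i$ exchanges the coordinates $i$ and $i+1$. In type $B$, $s_n$ changes the sign of the last coordinate. In type $D$, $s_n$ exchanges the last two coordinates and changes their signs; we then call $s_{n-1}$ and $s_n$ the \emph{fork nodes}. We have $\lambda_1\ge\dots\ge\lambda_n$, with $\lambda_n\ge0$ in type $B$ and $\lambda_{n-1}\ge|\lambda_n|$ in type $D$.

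Put $K=\{s\in S: s\lambda\ne\lambda\}$, and write $W_J$ for the subgroup generated by $J\subset S$. A set $I\subset S$ is \emph{admissible} if each of its connected components in the Dynkin diagram meets $K$. We write $I^*$ for the set of $s\in S\setminus(K\cup I)$ that are not adjacent to $I$.

\begin{theorem}[Putcha and Renner \cite{PR}]
The convex hulls $F_I$ of $W_I\lambda$, with $I$ admissible, form a system of representatives for the $W$-orbits of non-empty faces. The face $F_I$ has dimension $|I|$, setwise stabilizer $W_I\times W_{I^*}$ and pointwise stabilizer $W_{I^*}$.
\end{theorem}

Let $e_I$ be the identity map of $F_I$. We call $R_I=We_IW$ a \emph{class}. Each element of $R_I$ is uniquely of the form $xe_Iy^{-1}$, where $x$ and $y$ are minimal coset representatives for $W/W_{I^*}$ and $W/W_{I\cup I^*}$. Following \cite{So} and \cite{PPR}, its \emph{length} is $\ell(x)+\ell(y_0)-\ell(y)$, where $y_0$ is the longest possible $y$. In terms of the Poincar\'e polynomials $W_J(q)$,
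\begin{equation}\label{eq:gf}
\sum_{\tau\in R_I}q^{\ell(\tau)}=\frac{W(q)^2}{W_I(q)\,W_{I^*}(q)^2}.
\end{equation}
In particular
\begin{equation}\label{eq:law}
\Pb{\sigma\in R_I}\ \text{ is proportional to }\ |W_I|^{-1}|W_{I^*}|^{-2}.
\end{equation}
The empty map has length $0$ and probability at most $1/n!$, and we ignore it.

Recall that $W_J(q)=\prod_d(1+q+\dots+q^{d-1})$, where $d$ runs through the degrees of $W_J$. These are $2,\dots,b$ for the symmetric group $S_b$, $2,4,\dots,2b$ for $B_b$, and $2,4,\dots,2b-2,b$ for $D_b$. Put
\[
N(J)=\sum_d(d-1),\qquad V(J)=\frac1{12}\sum_d(d^2-1).
\]
By \eqref{eq:gf}, the mean and the variance of $\ell$ on $R_I$ are
\begin{equation}\label{eq:meanvar}
\mu_I=N(S)-\tfrac12N(I)-N(I^*),\qquad v_I=2V(S)-V(I)-2V(I^*).
\end{equation}
We have $V(S)\sim n^3/36$ in type $A$ and $V(S)\sim n^3/9$ otherwise. Also $V(I)\le V(S)$, because $W(q)/W_I(q)$ is a polynomial with non-negative coefficients.

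\subsection{Random permutations and Bessel variables}

Let $\pi$ be uniform in $S_n$. The expected number of its $j$-cycles is $1/j$ for $j\le n$. By the Feller coupling (see \cite{ABT}), the numbers of cycles of lengths $j=1,\dots,b$ converge in total variation, for fixed $b$, to independent Poisson variables with means $1/j$.

\begin{lemma}\label{lem:closure}
Let $Z\subset\{1,\dots,n\}$ have $z$ elements, $0<z<n$. Let $\overline Z$ be the union of the cycles of $\pi$ that meet $Z$, and $Z^\circ$ the union of those contained in $Z$. Then
\[
\Pb{|\overline Z|\le k}=\binom kz\Big/\binom nz\le\Bigl(\frac kn\Bigr)^z,\qquad
\Pb{|Z^\circ|\ge k}=\binom zk\Big/\binom nk\le\Bigl(\frac zn\Bigr)^k.
\]
\end{lemma}

\begin{proof}
A set of $j$ points containing $Z$ has $z(j-1)!$ permutations in which every cycle meets $Z$. To see this, start with a permutation of $Z$ and insert the other points one at a time. Hence $\Pb{|\overline Z|=j}=\binom{j-1}{z-1}/\binom nz$. Summing gives the first formula, and the second follows by taking complements.
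\end{proof}

We write $X\sim\mathrm{Bes}(z,M)$ if $\Pb{X=j}$ is proportional to $z^{2j}/j!^2$ on $\{0,\dots,M\}$.

\begin{lemma}\label{lem:bessel}
Let $X\sim\mathrm{Bes}(z,M)$ with $z\to\infty$ and $(M-z)/\sqrt{z/2}\to t\in[-\infty,\infty]$. If $t>-\infty$, then $(X-z)/\sqrt{z/2}$ converges to a standard normal variable conditioned to be at most $t$. If $t=-\infty$, then $(M-X)/\sqrt z\to0$ in probability.
\end{lemma}

\begin{proof}
The weights are proportional to the squares of the Poisson probabilities with mean $z$. The first statement thus follows from the local limit theorem for the Poisson distribution. In the second case the ratio of the weights at $j-1$ and $j$ is at most $M^2/z^2$. So $M-X$ is stochastically dominated by a geometric variable with mean $O(z/(z-M))=o(\sqrt z)$.
\end{proof}

\subsection{Diagrams}

We call $i<n$ a \emph{mark} if $s_i\in K$. If $s_n\in K$, then $n$ is a mark in type $B$, and $n-1$ is a mark in type $D$. We say that the end is \emph{open} in type $B$ if $n$ is not a mark, and in type $D$ if $n-1$ is not a mark. In type $A$ it is never open.

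\begin{definition}
Choose a set of integers in $[0,n]$, called \emph{cuts}, which contains $0$ and $n$. The intervals between consecutive cuts are the \emph{blocks}. In types $B$ and $D$ the last block may be declared \emph{signed}. A mark $k$ is \emph{interior} to the block $[y,x]$ if $y<k<x$, or if $k=x=n$ and the block is signed. A block is \emph{active} if it has an interior mark, and \emph{inactive} otherwise. These data form a \emph{diagram} if
\begin{enumerate}
\item every cut other than $0$ and $n$ is a mark or an endpoint of an active block;
\item an inactive last block is signed if and only if the end is open.
\end{enumerate}
\end{definition}

For a block of length $b$, let $\kappa=2$ if it is signed and $\kappa=1$ otherwise. The \emph{weight} of a diagram $D$ is
\[
\omega(D)=\prod_{\text{active}}\frac1{\kappa^b\,b!}\ \prod_{\text{inactive}}\frac1{(\kappa^b\,b!)^2}.
\]
A diagram is \emph{standard} unless it has a signed block with an interior mark smaller than $n$. Removing the sign of such a block gives a standard diagram and multiplies the weight by $2^b$.

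\begin{lemma}\label{lem:diagram}
There is a map $I\mapsto D(I)$ from admissible sets to diagrams, at most four-to-one, whose image contains all standard diagrams, with the following properties. For $i\le n-2$, we have $s_i\in I$ if and only if $i$ lies strictly inside an active block. Moreover
\begin{gather*}
|W_I|^{-1}|W_{I^*}|^{-2}=n^{O(1)}\omega(D(I)),\\
N(I)=\frac12\sum_{\rm active}\kappa b^2+O(n),\qquad V(I)=\frac1{36}\sum_{\rm active}\kappa^2b^3+O(n^2).
\end{gather*}
The last two formulas also hold for $I^*$, with sums over the inactive blocks.
\end{lemma}

\begin{proof}
In types $A$ and $B$, let $0<i<n$ be a cut if $s_i\notin I\cup I^*$, and let the last block be signed if $s_n\in I\cup I^*$. The active blocks correspond to the components of $I$. The inactive blocks correspond to the components of $I^*$ and to single coordinates. A block contributes a factor $S_b$, or $B_b$ if it is signed. A node lies outside $I\cup I^*$ exactly when it is not in $I$ and is in $K$ or adjacent to $I$. This is condition (1), and we obtain a bijection.

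In type $D$ we use the same rule for $i\le n-2$. If the end is open, we make $n-1$ a cut when no fork node is in $I\cup I^*$. If the end is not open, we make $n-1$ a cut when no fork node is in $I\cap K$. An active last block is signed when both fork nodes are in $I$. The diagram determines $I$ up to the fork nodes. A standard diagram is obtained by putting one fork node into $I$ if the last block is active, taken from $K$ if possible, and none otherwise. The factors of $W_I$ and $W_{I^*}$ are as before, except that $D_b$ replaces $B_b$ and that a fork node may enlarge one factor from $S_b$ to $S_{b+1}$. The error terms absorb these changes.
\end{proof}

\section{Central Limit Theorem and Concentration for the Classes}\label{sec:class}

In this section we show that the length is nearly Gaussian on a typical class, and that all typical classes have nearly the same mean and variance. Implied constants do not depend on $\lambda$, and $n$ is assumed to be large.

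\subsection{The length on one class}

Cumulants are a standard tool for quotients such as \eqref{eq:gf}; see for instance \cite{BKS}.

\begin{lemma}\label{lem:clt}
Consider a sequence of classes $R_I$ with $\liminf v_I/n^3>0$. If $\tau$ is uniform in $R_I$, then $(\ell(\tau)-\mu_I)/\sqrt{v_I}\dto\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gf}, the $j$-th cumulant of $\ell(\tau)$ is a signed sum of $O(n)$ cumulants of uniform distributions on at most $2n$ consecutive integers. It is thus $O_j(n^{j+1})$. After normalization it is $O_j(n^{1-j/2})$, which tends to $0$ for $j\ge3$.
\end{proof}

\subsection{The typical class}

Put
\[
\Lambda=\log n,\qquad T=\lceil n^{1/3}\rceil.
\]
Two diagrams are \emph{neighbors} if their sets of cuts differ in at most ten points. Fix a large constant $A$. We call $D$ \emph{good} if no standard neighbor of $D$ has weight larger than $n^A\omega(D)$. We call $I$ good if $D(I)$ is good.

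\begin{lemma}\label{lem:good}
If $A$ is large enough, the class of $\sigma$ is good with probability at least $1-n^{-10}$.
\end{lemma}

\begin{proof}
By \eqref{eq:law} and Lemma~\ref{lem:diagram}, a diagram which is not good has a neighbor which is $n^{A-O(1)}$ times more probable. Every diagram has at most $n^{11}$ neighbors. Summing gives the claim.
\end{proof}

Whenever we modify a diagram below, we make the result standard. This can only increase its weight.

\begin{lemma}\label{lem:split}
In a good diagram, the interior marks of an active block either differ by at most $1$, or all lie within $O(\Lambda)$ of the same endpoint. A signed active block longer than $T$ has $n$ as its only interior mark.
\end{lemma}

\begin{proof}
Let $z$ be an integer strictly between two interior marks of the block $[y,x]$. Adding the cut $z$ multiplies the weight by at least $\binom{x-y}{z-y}\ge2^{\min(z-y,x-z)}$. So every such $z$ is within $O(\Lambda)$ of an endpoint, which gives the first statement. If the second failed, removing the sign would multiply the weight by more than $2^T$.
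\end{proof}

We now label the long blocks in a way that depends only on $K$. The marks divide $[0,n]$ into closed intervals, the \emph{gaps}. A gap is \emph{wide} if it is longer than $T$.

Fix a good diagram and a wide gap $G=[\alpha,\beta]$. If $\alpha$ is an interior mark of a block, let $x_G$ be the right endpoint of that block; otherwise put $x_G=\alpha$. If $\beta$ is an interior mark of a block, let $y_G$ be the left endpoint of that block; otherwise put $y_G=\beta$. Lemma~\ref{lem:split} gives $x_G\le y_G$. By condition (1), $[x_G,y_G]$ is a single point or a single inactive block. We write $c_G=y_G-x_G$.

If two wide gaps $G=[\alpha,\beta]$ and $G'=[\alpha',\beta']$ satisfy $\alpha'-\beta\in\{0,1\}$, we call $[y_G,x_{G'}]$ a \emph{bridge}. A bridge is a single point or a single block. Any other endpoint of a wide gap which is a mark is called a \emph{wall}. The \emph{spans} are the bridges, together with the intervals $[\alpha,x_G]$ for walls $\alpha$ and $[y_G,\beta]$ for walls $\beta$.

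For a span of length $b$, put $\kappa=2$ if it belongs to the wall $n$, and $\kappa=1$ otherwise. We call $h=\kappa b$ its \emph{height}. The heights add up to at most $2n$. A wide gap has a span at each endpoint which is a mark, so it has one or two spans. Let $m_G$ be the smaller of their heights. Finally, put $\kappa_G=2$ if $\beta=n$ and the end is open, and $\kappa_G=1$ otherwise.

\begin{lemma}\label{lem:shape}
There is a constant $C$ such that every good diagram satisfies the following.
\begin{enumerate}
\item The sum of $\kappa b^2$ over the active blocks and the same sum over the spans differ by $O(nT)$. The sums of $\kappa^2b^3$ differ by $O(n^2T)$.
\item Let the wide gap $G=[\alpha,\beta]$ have a left span of height $h_-$ and a right span of height $h_+$. If $\Delta=h_--h_+\ge C(\sqrt{h_-\Lambda}+T)$, then $x_G-\alpha=O(h_-\Lambda/\Delta)$. The same holds with left and right exchanged.
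\item For every wide gap $G$ of length $g$, we have $|c_G-\min(g,\sqrt{m_G}/\kappa_G)|\le6T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $[y,x]$ be an active block longer than $4T$, with first and last interior marks $k$ and $k'$. By Lemma~\ref{lem:split}, $k'-k=O(\Lambda)$. So at least one of $[y,k]$ and $[k',x]$ is longer than $T$, and thus lies in a wide gap. If both are, then $k'-k\le1$ and the block is a bridge. If only one is, then either the block is a bridge, or that piece is the span of a wall and is shorter than the block by at most $2T$. The values of $\kappa$ agree by Lemma~\ref{lem:split}. Every span longer than $4T$ arises in this way. The remaining blocks and spans have length at most $4T$, and (1) follows.

For the other two statements we move $x_G$ and $y_G$ by an integer $d\ge1$. The changes in weight are bounded below as follows.
\begin{itemize}
\item Shortening the inactive block by $d$ gives a factor $(\kappa_G(c_G-d))^{2d}$. Lengthening it gives a factor $(\kappa_G(c_G+d))^{-2d}$.
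\item If the part in $G$ of a span of height $h$ is longer than $d$, then shortening it by $d$ leaves its block active. This gives a factor $(\kappa(b-d))^d$, and $\kappa(b-d)\ge h-2d$.
\item A span of height $h$ can be extended by $d$ into $G$, with a factor
\begin{equation}\label{eq:grow}
\bigl(h+2(d+T+1)\bigr)^{-d}.
\end{equation}
\end{itemize}
Only the last claim needs an argument, since the extended span has to become part of an active block. We treat the span at $\beta$; the other side is the same.

Suppose first that the span is a bridge. If $x_{G'}>\beta$, then $\beta$ becomes an interior mark and \eqref{eq:grow} is immediate. If $x_{G'}=\beta$, then the bridge has length $0$, and we also move the cut $\beta$ to $\beta+1$. This shortens the next block, which stays active if it was active. The new block has weight $1/(d+1)!$, so \eqref{eq:grow} holds.

Now let $\beta$ be a wall. If $\beta=n$, we extend or create the signed last block. Otherwise let $q$ be the first cut after $\beta$. If $q\le\beta+T+1$, we replace $[y_G,q]$ by the active block $[y_G-d,q]$. If $q>\beta+T+1$, then there is a mark in $[\beta+2,\beta+T+1]$, because $\beta$ does not belong to a bridge. We then replace $[y_G,q]$ by the two active blocks $[y_G-d,\beta+1]$ and $[\beta+1,q]$. In each case \eqref{eq:grow} holds; in the last one we use $(q-y_G)!\ge(\beta+1-y_G)!\,(q-\beta-1)!$.

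Each of the modifications below combines two of these steps and produces a neighbor.

(2) Move both $x_G$ and $y_G$ to the left by $d\le\min(x_G-\alpha-1,\Delta/16)$. The weight is multiplied by at least
\[
\Bigl(\frac{h_--2d}{h_++2(d+T+1)}\Bigr)^d\ge\Bigl(1+\frac\Delta{2h_-}\Bigr)^d.
\]
As the diagram is good, $d=O(h_-\Lambda/\Delta)$. For large $C$ this bound is smaller than $\lfloor\Delta/16\rfloor$, so it applies to $x_G-\alpha-1$.

(3) Write $m=m_G$ and $c=c_G$. Clearly $c\le g$. Suppose that $c>\sqrt m/\kappa_G+6T$. Transfer the length $T$ from the inactive block to the span of height $m$. The weight is multiplied by at least $\bigl((\sqrt m+5T)^2/(m+4T+2)\bigr)^T$.

Suppose next that $c<\min(g,\sqrt m/\kappa_G)-6T$. Then some span covers a part of $G$ of length at least $3T$. Transfer the length $T$ from it to the inactive block. The weight is multiplied by at least $\bigl((m-2T)/(\sqrt m-5T)^2\bigr)^T$.

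Since $m\le2n$, both factors are at least $(1+T/\sqrt n)^T$. This exceeds $n^A$, a contradiction.
\end{proof}

There are at most $n/T$ wide gaps, and $\sum_Gm_G=O(n)$. So (3) shows that in a good diagram
\begin{equation}\label{eq:inactive}
\text{all inactive blocks have length }O(\sqrt n),\quad\text{and}\quad\sum_{\rm inactive}b^2=O(nT).
\end{equation}

\subsection{Concentration of the mean and the variance}

\begin{proposition}\label{prop:conc}
If $I$ and $I'$ are good, then
\[
\mu_I-\mu_{I'}=O(n^{23/16}\Lambda),\qquad v_I-v_{I'}=O(n^{11/4}\Lambda),\qquad v_I\ge V(S)-o(n^3).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:inactive}, $V(I^*)=O(n^{3/2}T)$. This gives the last statement.

In each wide gap we attach the inactive block to a span of height $m_G$. That is, we put $u_G=x_G$ if we attach it to the span on the right, and $u_G=y_G$ if we attach it to the span on the left. The extended spans have lengths $\tilde b$ and heights $\tilde h=\kappa\tilde b$. By Lemma~\ref{lem:shape}(3),
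\begin{equation}\label{eq:tilde}
\tilde h=h+O(\sqrt h+T).
\end{equation}
The quantity
\[
Q(u)=\sum_{\rm spans}\kappa\tilde b^2
\]
is a convex quadratic function of $u=(u_G)$, and this function depends only on $K$. If $G$ has only one span, then $u_G$ is $0$ or $n$ for every diagram. By \eqref{eq:meanvar}, Lemma~\ref{lem:diagram}, Lemma~\ref{lem:shape}(1) and \eqref{eq:inactive},
\begin{equation}\label{eq:mu}
\mu_I=N(S)-\frac14Q(u)+\frac12\sum_Gm_Gc_G+O(nT).
\end{equation}

We denote the quantities belonging to $I'$ by primes. Expanding the squares gives
\begin{equation}\label{eq:expand}
Q(u)-Q(u')+\sum_{\rm spans}\kappa(\tilde b-\tilde b')^2=2\sum_G(\tilde h_--\tilde h_+)(u_G-u'_G),
\end{equation}
where the last sum runs over the wide gaps with two spans. For such a gap put $H_G=\max(h_-,h_+)+T$. Then $\sum_GH_G=O(n)$, and the length of $G$ is $O(H_G)$.

If $|h_--h_+|=O(\sqrt{H_G\Lambda}+T)$, then the same is true of $|\tilde h_--\tilde h_+|$ by \eqref{eq:tilde}. Otherwise assume for instance that $\Delta=h_--h_+$ exceeds a large multiple of $\sqrt{H_G\Lambda}+T$. Then $0<\tilde h_--\tilde h_+\le2\Delta$ and $u_G=x_G$. Lemma~\ref{lem:shape}(2) gives
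\[
u_G-u_G'\le x_G-\alpha=O(H_G\Lambda/\Delta).
\]
Since $|u_G-u'_G|=O(H_G)$ in all cases, the right side of \eqref{eq:expand} is bounded above by
\begin{equation}\label{eq:error}
O\Bigl(nT+\sum_G\sqrt{H_G\Lambda}\;|u_G-u_G'|\Bigr).
\end{equation}
In particular it is at most $O(n^{3/2}\Lambda)$. We add the same inequality with $I$ and $I'$ exchanged, and obtain for every span
\begin{equation}\label{eq:close}
|\tilde b-\tilde b'|=O(n^{3/4}\Lambda),\qquad |h-h'|=O(n^{3/4}\Lambda).
\end{equation}

We claim that $|u_G-u_G'|=O(n^{7/8}\Lambda)$ for every wide gap. This is clear if $G$ has length at most $n^{7/8}$. Otherwise we walk from $G$ to the left across bridges. We stop when we reach a wall, a gap starting at $0$, or a gap of length at most $n^{7/8}$. We pass at most $n^{1/8}+1$ spans, so the claim follows from \eqref{eq:close}.

Consequently $|u_G-u'_G|=O\bigl((H_Gn^{7/8}\Lambda)^{1/2}\bigr)$, and \eqref{eq:error} is $O(n^{23/16}\Lambda)$. By symmetry,
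\[
|Q(u)-Q(u')|=O(n^{23/16}\Lambda).
\]

It remains to compare the last sums in \eqref{eq:mu}. By Lemma~\ref{lem:shape}(3), $m_Gc_G=\varphi_G(m_G)+O(m_GT)$, where $\varphi_G(m)=m\min(g,\sqrt m/\kappa_G)$. Put $M_G=\max(m_G,m_G')$. The function $\varphi_G$ has Lipschitz constant at most $2\sqrt{M_G}$ on $[0,M_G]$. Also $|m_G-m'_G|\le M_G$, so \eqref{eq:close} gives $|m_G-m_G'|=O\bigl((M_Gn^{3/4}\Lambda)^{1/2}\bigr)$. Hence
\[
\sum_G|m_Gc_G-m_G'c_G'|=O\Bigl(nT+n^{3/8}\Lambda\sum_GM_G\Bigr)=O(n^{11/8}\Lambda).
\]
This proves the first statement. The second follows from Lemma~\ref{lem:shape}(1) and \eqref{eq:close}, because the squares of the heights add up to $O(n^2)$.
\end{proof}

\section{Results on the Length, the Rank and the Cycles}\label{sec:results}

In this section the type and the weight $\lambda$ may depend on $n$, unless stated otherwise.

\subsection{The length and the rank}

\begin{theorem}\label{thm:length}
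For every sequence of Renner monoids $R(\lambda)$ with $n\to\infty$,
\[
\frac{\ell(\sigma)-\E{\ell(\sigma)}}{\sqrt{\var\ell(\sigma)}}\dto\mathcal N(0,1).
\]
The normalized length is asymptotically independent of the class of $\sigma$. Moreover
\[
(1-o(1))V(S)\le\var\ell(\sigma)\le(2+o(1))V(S).
\]
\end{theorem}

We call $\lambda$ \emph{fundamental} if $K=\{s_k\}$ for some $k=k(n)$. In this case we use the following parameters.
\[
\begin{array}{l|cc|cc}
 & z_1 & M_1 & z_2 & M_2\\\hline
A_{n-1} & \sqrt n & k-1 & \sqrt n & n-k-1\\
B_n,\ k\le n-1,\ \text{ or }\ D_n,\ k\le n-2 & \sqrt n & k-1 & \sqrt n/2 & n-k-1\\
B_n,\ k=n & \sqrt{2n} & n-1 & \sqrt n & 0\\
D_n,\ k\ge n-1 & \sqrt n & n-3 & \sqrt n & 0
\end{array}
\]

\begin{theorem}\label{thm:rank}
Let $\lambda$ be fundamental, and let $X_1\sim\mathrm{Bes}(z_1,M_1)$ and $X_2\sim\mathrm{Bes}(z_2,M_2)$ be independent. Put $\epsilon=1$ in the case $B_n$, $k=n$, and $\epsilon=0$ otherwise. Then the total variation distance between $n+\epsilon-\rk\sigma$ and $X_1+X_2$ tends to $0$.

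Moreover, with $r=\min(z_1,M_1)+\min(z_2,M_2)$, we have
\[
\frac{\ell(\sigma)-\mu}{n^{3/2}}\dto\mathcal N(0,v)
\]
along any sequence for which $v$ below is constant, where
\[
(\mu,v)=\begin{cases}
(\frac14n^2+\frac12nr,\ \frac1{36}) & \text{in type }A,\\[2pt]
(\frac12n^2+nr,\ \frac19) & \text{for }B_n,\ k=n,\\[2pt]
(\frac34n^2+\frac12nr,\ \frac7{36}) & \text{otherwise.}
\end{cases}
\]
\end{theorem}

For $k=1$ in type $A$ we recover the limit laws of \cite{DL} quoted in the introduction. For $k=1$ in types $B$ and $D$, Theorems~\ref{thm:length} and~\ref{thm:rank} together with Lemma~\ref{lem:bessel} give Proposition~\ref{prop:rank}. Lemma~\ref{lem:bessel} also gives the following.

\begin{corollary}
In type $A$, let $K=\{s_k\}$ with $k=\sqrt n+(t+o(1))\,n^{1/4}/\sqrt2$ and $t\in\R$. Then
\[
\frac{n-2\sqrt n-\rk\sigma}{n^{1/4}/\sqrt2}\dto N+N_t,
\]
where $N$ is standard normal and $N_t$ is an independent standard normal variable conditioned to be at most $t$. By Cram\'er's decomposition theorem, this limit is not Gaussian.
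\end{corollary}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:length}}
\begin{proof}
Fix a good set $I_0$. By Proposition~\ref{prop:conc}, every good $I$ has $\mu_I=\mu_{I_0}+o(n^{3/2})$ and $v_I=v_{I_0}+o(n^3)$, and $v_{I_0}\ge V(S)-o(n^3)$. Lemma~\ref{lem:clt} thus shows that, conditionally on $\sigma\in R_I$,
\[
\frac{\ell(\sigma)-\mu_{I_0}}{\sqrt{v_{I_0}}}\dto\mathcal N(0,1),
\]
uniformly in the good sets $I$. The other classes have total probability at most $n^{-10}$, and $\ell\le2n^2$. Hence $\E{\ell(\sigma)}=\mu_{I_0}+o(n^{3/2})$ and $\var\ell(\sigma)=v_{I_0}+o(n^3)$. All statements follow.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:rank}}
\begin{proof}
There is only one mark, so there are at most two inactive blocks. By \eqref{eq:inactive}, a good diagram consists of one active block of length $b=n-a-c$, together with inactive blocks of lengths $a,c=O(\sqrt n)$ on its left and right. Here $a$ and $c$ may be $0$. By Lemma~\ref{lem:split}, the active block is signed only in the case $B_n$, $k=n$.

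We may therefore restrict to the classes whose diagram has this form, with $0\le a\le M_1$ and $0\le c\le M_2$. Such a class has rank $b+\epsilon$. By \eqref{eq:law}, the probability of $(a,c)$ is proportional to
\[
\frac{(z_1^2/n)^a\,(z_2^2/n)^c}{a!^2\,c!^2\,(n-a-c)!}
=\frac1{n!}\cdot\frac{z_1^{2a}}{a!^2}\cdot\frac{z_2^{2c}}{c!^2}\prod_{i=0}^{a+c-1}\Bigl(1-\frac in\Bigr).
\]
There is one exception: for $D_n$ with $k\le n-2$, the value $c=0$ carries an extra factor $1/2$. This value has probability $O(1/n)$ with or without that factor, so we may disregard it.

Thus $(a,c)$ has a density with respect to the law of $(X_1,X_2)$ which is proportional to the last product. This product is at most $1$. By Lemma~\ref{lem:bessel}, applied along subsequences, $(X_1+X_2-r)/n^{1/4}$ is tight. So the product equals $e^{-r^2/2n}+o(1)$ in probability, and $e^{-r^2/2n}$ is bounded away from $0$. The first statement follows by bounded convergence.

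In particular $b=n-r+o(\sqrt n)$ in probability. We insert this into \eqref{eq:meanvar}, using $N(I)=\kappa b^2/2+O(n)$, $N(I^*)=O(n)$ and $V(I)\sim\kappa^2n^3/36$. This gives $\mu_I=\mu+o(n^{3/2})$ and $v_I\sim vn^3$ in probability. Lemma~\ref{lem:clt} completes the proof.
\end{proof}

\subsection{Nilpotency, paths and cycles}

\begin{theorem}\label{thm:nil}
Uniformly in $\lambda$, as $n\to\infty$,
\[
\Pb{\sigma\text{ is nilpotent}}=o(1)+\begin{cases}
0&\text{in type $A$ with $K=\{s_1\}$ or $K=\{s_{n-1}\}$,}\\
1/2&\text{in types $B$ and $D$ with $K=\{s_1\}$,}\\
3/4&\text{in type $A$ with $K=\{s_1,s_{n-1}\}$,}\\
1&\text{in all other cases.}
\end{cases}
\]
\end{theorem}

The third case is that of the adjoint representation. The second case follows from Proposition~\ref{prop:cycles}(1), because $\sum_j1/(j2^j)=\log2$. We prove that proposition first.

\medskip\noindent{\bf Proof of Proposition~\ref{prop:cycles}}
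\begin{proof}
By Theorem~\ref{thm:rank}, we may condition on $\rk\sigma=n-c$ with $1\le c\le\sqrt n$. The elements of this rank are the same in types $B$ and $D$. We generate $\sigma$ from the following independent objects: a uniform $\pi\in S_n$, a uniform $c$-subset $M$ of $\{1,\dots,n\}$, and uniform signs $\delta_i$ and $\varepsilon_i$. For $i\notin M$ put
\[
\sigma(\delta_ii)=\varepsilon_i\pi(i),
\]
and call this edge $i$. Let $\eta_i$ be the indicator of $\varepsilon_i=\delta_{\pi(i)}$. The $\eta_i$ are independent fair bits, independent of $\pi$ and $M$. Edge $i$ is followed by another edge exactly when $\eta_i=1$ and $\pi(i)\notin M$, and that edge is then $\pi(i)$.

(1) The cycles of $\sigma$ correspond to the cycles of $\pi$ that avoid $M$ and on which $\eta=1$. Among the cycles with $\eta=1$, the expected number longer than $b$ is at most $2^{-b}$, and the expected number meeting $M$ is at most $c/n$. The claim follows by thinning the Poisson limits for the short cycles of $\pi$.

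(2) We have $Q_n=n-c-Y$, where $Y$ counts the edges that are followed by another edge. Given $\pi$ and $M$, the variable $Y$ is binomial with parameter $1/2$ and with $n-2c+|M\cap\pi^{-1}M|$ trials. The last term has mean $c^2/n\le1$. So the contributions of $c$ cancel, and (2) follows from the de Moivre--Laplace theorem.

(3) By monotonicity we may assume that $n2^{-m}$ is bounded and bounded away from $0$. Call $i$ a \emph{start} if its cycle in $\pi$ is longer than $2m$ and
\[
\eta_{\pi^{-1}(i)}=0,\qquad \eta_i=\eta_{\pi(i)}=\dots=\eta_{\pi^{m-2}(i)}=1.
\]
On average, $2m$ points lie in cycles of length at most $2m$. Given $\pi$, each of the other points is a start with probability $2^{-m}$. Two such events are independent if they involve disjoint sets of bits, and mutually exclusive otherwise. By the Chen--Stein bound \cite[Theorem~1]{AGG}, there is no start with probability $\exp(-n2^{-m})+o(1)$.

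The existence of a start and the event $L_n\ge m$ can differ in only three ways. Some start $i$ may have one of $i,\dots,\pi^{m-1}(i)$ in $M$. There may be $m-1$ consecutive ones on a cycle of length at most $2m$. Or $\eta$ may equal $1$ on a whole longer cycle. These have probabilities $O(mc/n)$, $O(m2^{-m})$ and $O(4^{-m})$, all of which tend to $0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:nil}}
\begin{proof}
Condition on $\sigma\in R_I$. After conjugation, $\sigma=w|_{F_I}$ with $w$ uniform in $W$. Let $\pi$ be the underlying permutation of the coordinates. If $\sigma$ is not nilpotent, then $\bigcap_{i\ge0}w^{-i}F_I$ is a non-empty $w$-invariant face. So $w$ fixes a point $p\in F_I$. Let $q_I$ be the probability that there is such a point.

\smallskip\noindent{\it Two bounds for $q_I$.}
Let $s_z\notin I$, with $z<n$, and with $z\le n-2$ in type $D$. Put $Z=\{1,\dots,z\}$. Let $\bar p=p$ in type $A$ and $\bar p_i=|p_i|$ otherwise. In type $D$ we replace $\lambda_n$ by $|\lambda_n|$ in the following inequalities. Any $j$ coordinates of $\bar p$ have sum at most $\lambda_1+\dots+\lambda_j$. The group $W_I$ only permutes the first $z$ coordinates among themselves. Hence
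\[
\sum_{i\in Z}p_i=\lambda_1+\dots+\lambda_z,\qquad p_i\ge\lambda_z\ \ (i\in Z),\qquad \bar p_i\le\lambda_{z+1}\ \ (i\notin Z).
\]
Now $\bar p$ is constant on the cycles of $\pi$. So it equals $\lambda_z=\lambda_{z+1}$ on $\overline Z\setminus Z^\circ$, if this set is not empty. Summing $\bar p$ over $Z^\circ$ and over $\overline Z$ then forces $\lambda_{|Z^\circ|+1}=\dots=\lambda_{|\overline Z|}$. Thus, if $s_k\in K$ and $k\le n/2$, we must have $|\overline Z|\le k$ or $|Z^\circ|\ge k$. Lemma~\ref{lem:closure} gives
\begin{equation}\label{eq:q1}
q_I\le(k/n)^z\,\mathbf 1_{z\le k}+(z/n)^k\,\mathbf 1_{z\ge k}.
\end{equation}

In types $B$ and $D$, suppose that $s_k\in K$ for some $k\ge z$. Then $\lambda_z>0$, so $p_i>0$ for $i\in Z$. The first return map of $w$ to $\pm Z$ must therefore preserve all signs, and
\begin{equation}\label{eq:q2}
q_I\le2^{1-z}.
\end{equation}

\smallskip\noindent{\it An unlikely event.}
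Fix $0<\varepsilon<1/4$ and an integer $M\ge2$. Let $\mathcal E$ be the family of admissible $I$ which have a component with the following properties: it has at least $\varepsilon n$ nodes, its first node is $s_{a+1}$ with $a<M$, and it contains an element of $K$ other than $s_{a+1}$. Removing $s_{a+1}$ leaves an admissible set. It divides $|W_I|$ by at least $\varepsilon n$, and multiplies $|W_{I^*}|$ by at most $M$. This map is at most $M$-to-one. By \eqref{eq:law}, $\mathcal E$ has probability at most $M^3/(\varepsilon n)$.

\smallskip\noindent{\it The last case.}
Here $K$ contains some $s_k$ with $k\ge2$. In type $A$ we may assume $2\le k\le n/2$, by the symmetry of the Dynkin diagram. Let $I\notin\mathcal E$ be good.

Suppose first that $k\le n/2$. If $s_k\notin I$, then \eqref{eq:q1} with $z=k$ gives $q_I=o(1)$. Otherwise let $s_{a+1}$ be the first node of the component of $s_k$. If $a\ge\min(M,k-1)$, then \eqref{eq:q1} with $z=a$ gives $q_I\le\max(2^{-M},M/n)$. If not, then the component has fewer than $\varepsilon n$ nodes. So there is $s_z\notin I$ with $k<z\le M+\varepsilon n+1$, and \eqref{eq:q1} gives $q_I\le2\varepsilon$.

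Now suppose that $k>n/2$, so the type is $B$ or $D$. We claim that $s_z\notin I$ for some $z$ with $M\le z\le\min(k,n-2)$. Otherwise all these nodes lie in one component, whose first node is $s_{a+1}$ with $a<M$. As $I\notin\mathcal E$, this component meets $K$ only in $s_{a+1}$. Hence $k\ge n-1$, and there is a wide gap $G=[a+1,\beta]$ with $\beta\ge n-1$ a mark and $x_G\ge n-1$. Its left span has height at least $n-1-M$ and its right span has height at most $2$. This contradicts Lemma~\ref{lem:shape}(2). The claim follows, and \eqref{eq:q2} gives $q_I\le2^{1-M}$.

Letting $n\to\infty$, and then $M\to\infty$ and $\varepsilon\to0$, settles the last case.

\smallskip\noindent{\it The remaining cases of type $A$.}
Let $K=\{s_1\}$. Then $\sigma$ is non-nilpotent exactly when $\pi$ has a cycle inside $\{1,\dots,b\}$, where $b=\rk\sigma$. By Lemma~\ref{lem:closure} this has probability $b/n$, which tends to $1$ for good $I$. The case $K=\{s_{n-1}\}$ is symmetric.

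Let $K=\{s_1,s_{n-1}\}$ and $G=[1,n-1]$. For good $I$, Lemma~\ref{lem:shape}(2) and (3) give $x_G=n/2+o(n)$ and $y_G=n/2+o(n)$. The vertices of the polytope correspond to the ordered pairs $(i,j)$ with $i\ne j$. Those of $F_I$ correspond to the pairs with $i\le x_G$ and $j>y_G$. So $\sigma$ is non-nilpotent exactly when $\pi$ has a cycle inside $\{1,\dots,x_G\}$ and a cycle inside $\{y_G+1,\dots,n\}$. Thinning the short cycles as in the proof of Proposition~\ref{prop:cycles}(1), we see that the numbers of such cycles converge to two independent Poisson variables with mean $\log2$. Both are positive with limiting probability $1/4$.
\end{proof}

\end{document}
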